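\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The cut-off for guided states]{The cut-off for guided states of
periodic leaky wires and dielectric waveguides in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any bounded potential in $\R^3$ which is supported near a line and
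is periodic, but not constant, along it. We prove that for all but countably
many $g$ the guided states of $-\Delta+gV$ have bounded energy, and we find the
optimal bound. Above it the wave operators are complete. If the first harmonic
of $V$ is not identically zero, embedded eigenvalues occur for at most
countably many quasi-momenta, so no guided band lies above the light line.
The same cut-off is obtained for the Maxwell equations in a periodic dielectric
waveguide of arbitrary shape, for all but countably many contrasts.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A particle moving along a periodic wire in empty space may tunnel out of it.
The states of such a system split into those which eventually leave the wire
and the \emph{guided} ones, which stay near it \cite{DS}. Two questions about
transport arise: whether guided states propagate, and at which energies they
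exist.

The first question is well understood. Absolute continuity of the spectrum was
proved by Filonov and Klopp for regular potentials \cite{FK1} and for the
isotropic Maxwell operator \cite{FK2}, and by Exner and Frank for a singular
interaction on a line in $\R^3$ \cite{EF}. Ballistic motion of guided states
was established recently in \cite{BDKMY}.

Much less is known about the second. A uniform wire guides particles of
arbitrarily high energy, and Exner and Frank asked, for their model, whether
the guided spectrum is bounded as soon as the modulation is non-constant. In
optics the expected answer is a familiar rule: modes above the light line leak,
so a periodic waveguide has an upper cut-off frequency. The rule has
exceptions, the bound states in the continuum \cite{BS,PE,Hs}. These are found
at isolated quasi-momenta, unless the true period of the medium is shorter than
the one used in the Bloch decomposition, as in \cite{Tu}. The problem is to
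exclude whole bands of them.

The results we know are of three kinds. Guided modes have been excluded under
special sign or monotonicity conditions on the medium \cite{BS,SV,Tu}, and
described for weakly coupled layers at low energy \cite{BBDS}. The neighbourhood
of a given embedded eigenvalue has been studied under non-degeneracy
assumptions \cite{AHM,YL}, and there are counts of the number of parameters
needed to create one \cite{AYLL,Kr}. Finally, the Fermi golden rule removes
embedded eigenvalues if the potential may vary in a function space, cf.
\cite{AHS}. None of these methods treats a wire of prescribed general shape.

Our aim is to prove the cut-off rule for wires of \emph{every} shape in $\R^3$,
excluding only countably many values of the coupling constant. We assume no
smoothness, sign condition, symmetry or smallness. We then extend the result to
the full Maxwell system, including step-index media.

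The difficulty is that a guided state need not survive down to weak coupling,
where its radiation could be computed. As the coupling decreases it may
disappear at a threshold. We use this event itself. In two transverse
dimensions the resolvent contains the logarithm of the distance to the
threshold. Since the logarithm is transcendental, the absence of radiation
persists when it is replaced by an independent variable. This additional
parameter allows us to reach weak coupling after all.

The results are stated in Sec.~\ref{sec:main} and proved in
Secs.~\ref{sec:char}--\ref{sec:cont}. The Maxwell operator is treated in
Sec.~\ref{sec:maxwell}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main results}\label{sec:main}

\subsection{Description of the results}
We write points of $\R^3$ as $(x,y)$ with $x\in\R$, $y\in\R^2$. Let
$V\in L_\infty(\R^3)$ be real-valued, with
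\begin{equation}\label{eq:V}
 V(x+2\pi,y)=V(x,y),\qquad V(x,y)=0\quad\text{for }|y|>R .
\end{equation}
Periodic functions are expanded as $u=\sum_n u_n(y)e^{inx}$, and $u_n$ is called
the component in \emph{channel} $n$. We assume that $V$ is not independent of
$x$ and put
\begin{equation}\label{eq:m}
 m:=\min\{n\geq1:\ V_n\not\equiv0\}.
\end{equation}
Typically $m=1$. For $g\in\R$ let $H_g:=-\Delta+gV$ in $L_2(\R^3)$. The wave
operators
\[
 W_\pm:=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_g}e^{-itH_0}
\]
exist and have the same range. Its orthogonal complement is the space of guided
states. Our main result is

\begin{theorem}\label{thm:main}
There is a countable set $\mathcal G\subset\R$ such that for $g\notin\mathcal G$
the spectrum of $H_g$ on $\mathcal R(W_\pm)^\perp$ is contained in
$(-\infty,m^2/4]$. In other words, the wave operators are complete above the
energy $m^2/4$.
\end{theorem}

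The constant is optimal, see Example~\ref{ex:sharp}. The modulation is
essential: if $V=V(y)$ and $-\Delta_y+gV$ has an eigenvalue, then the guided
spectrum is a half-line.

\begin{remark}
We do not know whether $\mathcal G$ can be non-empty. Nor do we know whether
$m^2/4$ can be lowered to $1/4$ when $V_1\equiv0$ but $2\pi$ is the least period.
The singular interaction of \cite{EF} is not a bounded potential and is not
treated here. Our method does not apply to gratings in the plane, whose
thresholds are not logarithmic.
\end{remark}

\subsection{Direct integral decomposition}
Let $\T:=\R/2\pi\Z$, $\Pi:=\T\times\R^2$ and $Q:=[-\frac12,\frac12)$. The Gelfand
transformation turns $H_g$ into $\int_Q^\oplus H_g(k)\,dk$, where
\[
 H_g(k)=(-i\partial_x+k)^2-\Delta_y+gV,\qquad \mathcal D(H_g(k))=H^2(\Pi).
\]
The wave operators for the pair $(H_g(k),H_0(k))$ exist and are complete, since
the resolvent difference is of trace class. Moreover, $H_g(k)$ has no singular
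continuous spectrum \cite{FK1}. As in \cite{DS,Fr} it follows that the Gelfand
transformation maps $\mathcal R(W_\pm)^\perp$ onto
\begin{equation}\label{eq:guided}
 \int_Q^\oplus\mathcal H_{pp}(H_g(k))\,dk .
\end{equation}

We enumerate $\Z$ as $n_1,n_2,\dots$ in such a way that the \emph{thresholds}
\[
 \tau_j=\tau_j(k):=(n_j+k)^2
\]
are non-decreasing. Then $\tau_1=k^2$ is the bottom of the essential spectrum
(the light line), and $\tau_j\leq j^2/4$. On $Q':=Q\setminus\{-\frac12,0\}$ the
thresholds are distinct, the enumeration is locally constant, and
$\{n_1,\dots,n_N\}$ is a set of consecutive integers for each $N$.

\subsection{Results about the fiber operators}
Consider the set
\[
 \mathcal E:=\{(g,k)\in\R\times Q':\ H_g(k)\text{ has an eigenvalue in }
 (\tau_m(k),\infty)\}.
\]
For $m=1$ it records all eigenvalues inside the continuous spectrum. The central
fact is that at a typical quasi-momentum they cannot persist when the coupling
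varies.

\begin{proposition}\label{prop:k}
There is a countable set $\mathcal K\subset Q'$ such that for
$k\in Q'\setminus\mathcal K$ the set $\{g:(g,k)\in\mathcal E\}$ is countable.
\end{proposition}

From this we will derive

\begin{proposition}\label{prop:an}
There are countably many open rectangles $U_j\times U_j'\subset\R\times Q'$ and
real-analytic functions $h_j\not\equiv0$ on them such that
$\mathcal E\subset\bigcup_j\{h_j=0\}$.
\end{proposition}

\begin{theorem}\label{thm:fiber}
There is a countable set $\mathcal G\subset\R$ such that for $g\notin\mathcal G$
the operator $H_g(k)$ has an eigenvalue above $\tau_m(k)$ for at most countably
many $k\in Q$.
\end{theorem}

\begin{example}\label{ex:sharp}
Let $V\leq0$ have period $2\pi/m$ and let $g>0$, $k\in Q'$. The channels
$n\equiv n_m$ (mod $m$) span a reducing subspace of $H_g(k)$, on which the
essential spectrum starts at $\tau_m(k)$. An attractive well in $\R^2$ always
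binds, so trial functions $e^{in_mx}v(y)$ give an eigenvalue in
$[\tau_m(k)-g\|V\|_\infty,\tau_m(k))$. Since $\sup_k\tau_m(k)=m^2/4$, the bounds
in Theorems~\ref{thm:main} and~\ref{thm:fiber} cannot be lowered.

Exceptional quasi-momenta do occur. If $m=1$ and $V\leq0$ is even in $x$, the
same argument on functions odd in $x$ gives an eigenvalue of $H_g(0)$ in $(0,1)$
for all small $g>0$.
\end{example}

\subsection{Reduction to the fiber operators}

\begin{proof}[Proof of Theorems~\ref{thm:fiber} and \ref{thm:main}]
Let $\mathcal G$ consist of those $g$ for which $g\in U_j$ and
$h_j(g,\cdot)\equiv0$ for some $j$. By analyticity $\mathcal G$ is countable, and
for $g\notin\mathcal G$ the functions $h_j(g,\cdot)$ have only countably many
zeros. This proves Theorem~\ref{thm:fiber}. For such $g$ and almost every $k$ all
eigenvalues of $H_g(k)$ are at most $m^2/4$, so Theorem~\ref{thm:main} follows
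from \eqref{eq:guided}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The point spectrum of the operators $H_g(k)$}\label{sec:char}

\subsection{Auxiliary material}
We use the basic theory of complex analytic sets \cite{Ch} and two standard
facts. The second is Rellich's argument from perturbation theory.

\begin{lemma}\label{lem:an}
\begin{enumerate}
\item Let $A(\zeta)$ be a holomorphic family of bounded operators between Hilbert
spaces, each with finite-dimensional kernel and closed range. Then
$\{\zeta:\ker A(\zeta)\neq\{0\}\}$ is an analytic set.
\item Consider an irreducible germ of an analytic curve at a real point
$(g_0,\lambda_0)\in\C^2$. If on it $\lambda$ is real whenever $g$ is real, then it
is the graph of a holomorphic function $\lambda(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near $\zeta_0$, project the equation $A(\zeta)u=0$ onto the range of
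$A(\zeta_0)$ and solve for the part of $u$ orthogonal to $\ker A(\zeta_0)$. What
remains is a holomorphic family of maps on the finite-dimensional space
$\ker A(\zeta_0)$. Such a map has a kernel precisely when all its minors of order
$\dim\ker A(\zeta_0)$ vanish.

(2) The germ is not the line $g=g_0$, so it has a parametrization
$g=g_0+\epsilon^p$, $\lambda=\sum c_j\epsilon^j$. The series is real for
$\epsilon\in\R$ and for $\epsilon\in e^{i\pi/p}\R$. Hence $c_j=0$ unless $p$
divides $j$.
\end{proof}

The kernel of $(-\Delta_y+z)^{-1}$, $z\notin(-\infty,0]$, is
\begin{equation}\label{eq:K0}
 \frac1{2\pi}K_0(\sqrt z|y|)=\gamma(z,y)-\frac{\log z}{4\pi}\,\iota(z,y),
 \qquad \iota(z,y):=\sum_{j\geq0}\frac{(z|y|^2/4)^j}{(j!)^2}.
\end{equation}
Here $\gamma$ is entire in $z$, real for real $z$, and has a logarithmic
singularity at $y=0$. For all $z,t\in\C$ the function $\gamma+t\iota$ is a
fundamental solution of $-\Delta_y+z$. Put
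\[
 B:=\{|y|<R+1\},\qquad B':=\{R<|y|<R+1\}.
\]
We denote by $K(z)$, $\Gamma(z)$ and $J(z)$ the compact operators in $L_2(B)$ of
convolution with \eqref{eq:K0}, $\gamma$ and $\iota$.

A function $f\in L_2(\R^2)$ supported in $\{|y|\leq R\}$ is called
\emph{non-radiating at $z$} if $f=(-\Delta_y+z)v$ for a compactly supported $v$.

\begin{lemma}\label{lem:nonrad}
The function $f$ is non-radiating at $z$ if and only if $\Gamma(z)f=0$ in $B'$. In
that case $J(z)f=0$. If $z<0$ and $(J(z)f,f)=0$, then $f$ is non-radiating at $z$.
\end{lemma}

\begin{proof}
The function $\gamma*f$ is real-analytic for $|y|>R$. So it vanishes in $B'$
exactly when it has compact support, and then it serves as $v$. Conversely, given
$v$, we have $(\gamma+t\iota)*f=v$ for every $t$.

For $z<0$ the function $\iota(z,y)$ is the mean of $e^{i\eta\cdot y}$ over the
circle $|\eta|^2=-z$. Hence $(J(z)f,f)=0$ implies that $\hat f$ vanishes on this
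circle, and therefore on the complex conic $\eta\cdot\eta=-z$. Thus
$\hat f(\eta)/(\eta\cdot\eta+z)$ is entire. By \cite[Thm.~7.3.2]{H1} it is the
Fourier transform of a compactly supported distribution.
\end{proof}

\subsection{Characterization of eigenvalues}
Let $k\in Q'$. We put $\h:=L_2(\T\times B)$ and
\[
 \h_N:=\{u\in\h:\ u_{n_j}=0\text{ in }B'\text{ for }j=1,\dots,N\}.
\]
For $\lambda\in\C\setminus[\tau_{N+1},\infty)$ let $G_N(\lambda)$ be the operator in
$\h$ which acts in channel $n_j$ as $\Gamma(\tau_j-\lambda)$ if $j\leq N$ and as
$K(\tau_j-\lambda)$ if $j>N$. It is compact, self-adjoint for real $\lambda$, and
locally holomorphic in $(k,\lambda)$. Let $\mathcal P_L$ be the space of complex
harmonic polynomials on $\R^2$ of degree at most $L$. We consider the equation
\begin{equation}\label{eq:ev}
 u+gG_N(\lambda)Vu=0,\qquad u\in\h_N,
\end{equation}
and the \emph{threshold problem}
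\begin{equation}\label{eq:thr}
 u+gG_{N+1}(\tau_{N+1})Vu=\phi(y)e^{in_{N+1}x},\qquad
 u\in\h_N,\ \phi\in\mathcal P_L .
\end{equation}
We call either of them \emph{solvable} if it has a solution with $u\neq0$.
Lemma~\ref{lem:an}(1) applies to both. A related semi-Fredholm formulation, based
on Dirichlet-to-Neumann maps, is used in \cite{BDKMY}.

\begin{lemma}\label{lem:char}
Let $g$ be real.
\begin{enumerate}
\item If \eqref{eq:ev} is solvable, then $\lambda$ is an eigenvalue of $H_g(k)$. In
particular $\lambda$ is real.
\item If $\lambda\in(\tau_N,\tau_{N+1})$ is an eigenvalue, then \eqref{eq:ev} is
solvable.
\item If $\tau_{N+1}$ is an eigenvalue, then \eqref{eq:thr} is solvable with $L=0$.
\item If \eqref{eq:ev} is solvable along the graph of a differentiable function
$\lambda(g)$ on a real interval, then $|\lambda'(g)|\leq\|V\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The convolutions in \eqref{eq:ev} extend $u$ to $\Pi$. The first $N$ components
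of the extension vanish for $|y|>R$, so it is an eigenfunction in $H^2(\Pi)$.

(2), (3) An eigenfunction satisfies
$(-\Delta_y+\tau_j-\lambda)u_{n_j}=-g(Vu)_{n_j}$ and $Vu\neq0$. If $\tau_j>\lambda$
we apply the resolvent. If $\tau_j<\lambda$, Rellich's uniqueness theorem shows that
$u_{n_j}=0$ for $|y|>R$, so $u_{n_j}=-g\gamma*(Vu)_{n_j}$. If $\tau_j=\lambda$, then
$u_{n_j}+g\gamma*(Vu)_{n_j}$ is harmonic in $\R^2$. It is the sum of an $L_2$
function and a function of logarithmic growth, hence constant.

(4) Let $g'\to g$ and let $u'$ be corresponding solutions, normalized in $\h$. By
compactness a subsequence converges to a solution $u\neq0$ at $g$, and the
extensions converge in $L_2(\Pi)$. It remains to use
$(\lambda(g')-\lambda(g))(u',u)=(g'-g)(Vu',u)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The threshold problem}\label{sec:thr}

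The goal of this section is

\begin{proposition}\label{prop:thr}
There is a countable set $\mathcal K\subset Q'$ such that for
$k\in Q'\setminus\mathcal K$, $N\geq m$ and $L\geq0$ the problem \eqref{eq:thr} is
solvable only for a discrete set of $g\in\C$.
\end{proposition}

The limit $g\to0$ will reduce it to the following statement.

\begin{proposition}\label{prop:rad}
Let $0\not\equiv q\in L_\infty(\R^2)$ be supported in $\{|y|\leq R\}$ and let
$L\geq0$. Then the set of $z\in\C$ at which $q\phi$ is non-radiating for some
$0\neq\phi\in\mathcal P_L$ is discrete.
\end{proposition}

The polynomial may depend on $z$, and $q$ may oscillate arbitrarily near the edge
of its support. We will show that at suitable large complex $z$ the field of $q\phi$
nevertheless reveals the values of $\phi$ on that edge.

\subsection{The field of a source}
Let $S$ be the support of $q$, let $O$ be the unbounded component of
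$\R^2\setminus S$, and put $d(p):=\dist(p,S)$. For a polynomial $\phi$ define
\[
 F_\phi(\kappa,p):=\int q(y)\phi(y)K_0(\kappa|p-y|)\,dy,\qquad
 \re\kappa>0,\ p\in O,
\]
and write $F$ for $F_\phi$ with $\phi\equiv1$. These functions extend
holomorphically to complex $p$ near $O$. From $(sK_0'(s))'=sK_0(s)$ one gets
$\kappa^{-1}\partial_\kappa\nabla_pK_0(\kappa|p-y|)=(p-y)K_0(\kappa|p-y|)$. Hence
\begin{equation}\label{eq:X}
 F_\phi=\phi(X)F,\qquad X:=p-\kappa^{-1}\partial_\kappa\nabla_p .
\end{equation}
This is a version of the device in Helgason's proof of the support theorem
\cite{He}.

We call $p\in O$ \emph{good} if it has a unique nearest point $y(p)$ in $S$, and if
for no $c>d(p)$ the function $e^{c\kappa}F(\kappa,p)$ is bounded in
$\{\re\kappa\geq1\}$.

\begin{lemma}\label{lem:good}
There is a finite set $\Sigma$ of good points such that
$\max_{p\in\Sigma}|\phi(y(p))|$ is a norm on $\mathcal P_L$.
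\end{lemma}

\begin{proof}
We first show that good points are dense in $O$. The set of $p$ whose set of nearest
points has diameter less than $1/n$ is open. It is dense, since a small shift of $p$
towards a nearest point makes that point the only nearest one. By Baire's theorem it
suffices to show that the relatively closed sets
\[
 \{p\in O:\ |F(\kappa,p)|\leq ne^{-(d(p)+1/n)\re\kappa}
 \text{ for }\re\kappa\geq1\}
\]
have no interior. Otherwise $|F|\leq ne^{-\rho\re\kappa}$ for $p$ in a disc $U$ around
some $p_0$, where $\rho>d(p_0)$. Now $F/2\pi$ is the Laplace transform in $s$ of the
solution $w(s,p)$ of the wave equation with $w(0)=0$, $\partial_sw(0)=q$. By the
Paley--Wiener theorem, and since $w$ is odd in $s$, it vanishes in
$(-\rho,\rho)\times U$. By Holmgren's theorem \cite[Sec.~8.6]{H1} it then vanishes in
the double cone $|s|+|p-p_0|<\rho$. Thus $q=0$ for $|y-p_0|<\rho$, a contradiction.

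It follows that the points $y(p)$, $p$ good, are dense in $\partial O$. A harmonic
polynomial vanishing on $\partial O$ vanishes on $\R^2\setminus O$ by the maximum
principle. This set contains $S$ and has positive measure, so the polynomial is zero.
Since $\dim\mathcal P_L<\infty$, finitely many points suffice.
\end{proof}

The next lemma is a local form of the lemma on the logarithmic derivative.

\begin{lemma}\label{lem:log}
Let $f$ be holomorphic in $\{\zeta\in\C^3:|\zeta|<4\}$ with $|f|\leq e^\Lambda$, and
let $|f(\zeta^0)|\geq e^{-\Lambda}$ for some $|\zeta^0|\leq1$, where $\Lambda\geq1$.
Then for every multi-index $\alpha$ and $\epsilon>0$ one has
$|\partial^\alpha f|\leq C_{\alpha,\epsilon}\Lambda^{|\alpha|}|f|$ in the unit ball,
outside a set of measure less than $\epsilon$.
\end{lemma}

\begin{proof}
The mean value inequality on the ball $|\zeta-\zeta^0|<3$ gives
$\int_{|\zeta|<2}|\log|f||\leq C\Lambda$. Let $h$ be holomorphic in a disc of radius
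$\frac12$ in $\C$ and put $\ell:=\|\log|h|\|_{L_1}$. By the Poisson--Jensen formula,
in the concentric disc of radius $\frac14$,
\[
 |(\log h)^{(j)}(\zeta)|\leq C_j\Big(\ell+\sum_a|\zeta-a|^{-j}\Big),\qquad j\geq1,
\]
where $a$ runs through at most $C\ell$ zeros of $h$. So the integral of
$|(\log h)^{(j)}|^{1/j}$ over that disc is at most $C_j'(1+\ell)$. Applying this on
complex lines with a fixed direction $e$ and integrating, we obtain
\[
 \int_{|\zeta|<1}|\partial_e^j\log f|^{1/j}\leq C_j''\Lambda .
\]
Each $\partial^\beta$ is a linear combination of finitely many $\partial_e^{|\beta|}$.
By Chebyshev's inequality, $|\partial^\beta\log f|\leq C\Lambda^{|\beta|}$ for
$1\leq|\beta|\leq|\alpha|$ outside a set of measure less than $\epsilon$. Finally,
$\partial^\alpha f/f$ is a sum of products of such derivatives, of total order
$|\alpha|$.
\end{proof}

We use it, in the manner of Wiman--Valiron theory, to find points where $F$ behaves
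like a pure exponential.

\begin{lemma}\label{lem:ratio}
There are $\kappa_j$ with $\re\kappa_j\to\infty$ and, for each $p\in\Sigma$, complex
points $p_j\to p$ such that $F(\kappa_j,p_j)\neq0$ and, for all $\phi\in\mathcal P_L$,
\[
 \frac{F_\phi}{F}(\kappa_j,p_j)\to\phi(y(p)),\qquad
 \frac{\nabla_pF_\phi}{F}(\kappa_j,p_j)=O(|\kappa_j|).
\]
\end{lemma}

\begin{proof}
For $p\in\Sigma$ put $d:=d(p)$ and $e:=(p-y(p))/d$. For small $\delta>0$, large $T$
and $\zeta=(\zeta_0,\zeta')\in\C\times\C^2$, $|\zeta|<4$, we set
\[
 \kappa:=T(1+\delta\zeta_0),\qquad
 b(\zeta):=d+\delta(d\zeta_0+e\cdot\zeta'),\qquad
 f(\zeta):=e^{Tb(\zeta)}F(\kappa,p+\delta\zeta').
\]
The argument of $K_0$ in the last integral is
\[
 T\Big(|p-y|+\delta|p-y|\zeta_0+\delta\frac{p-y}{|p-y|}\cdot\zeta'+O(\delta^2)\Big).
\]
For all $y\in S$ its real part is at least $T(\re b(\zeta)-\delta\eta)$, where
$0<\eta=\eta(\delta)\to0$ as $\delta\to0$. Indeed, this is clear if
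$|p-y|\geq d+C\delta$ with $C$ large, and the remaining $y\in S$ tend to $y(p)$ as
$\delta\to0$. Since $|K_0(s)|\leq Ce^{-\re s}$ when $\re s$ is bounded below by a
positive constant, we get $|f|\leq e^\Lambda$ with $\Lambda:=2T\delta\eta$ for large $T$.

The function $h(\kappa):=e^{d\kappa}F(\kappa,p)$ is bounded in $\{\re\kappa\geq1\}$ and
not identically zero. By the Ahlfors--Heins theorem \cite{AH},
\[
 T^{-1}\log|h(1+Te^{i\theta})|\to-c\cos\theta\qquad(T\to\infty)
\]
for almost every $|\theta|<\pi/2$, where $c$ is the largest number for which
$e^{c\kappa}h$ is bounded. As $p$ is good, $c=0$. We take $|\theta|<\delta/2$ and note
that $f(\zeta_0,0)=h(\kappa)$. Thus for all large $T$ there is a point of the unit ball
at which $|f|\geq e^{-\Lambda}$.

By Lemma~\ref{lem:log} there is one $\zeta$ in the unit ball such that, for all
$p\in\Sigma$, we have $f(\zeta)\neq0$ and
\[
 (T\delta)^{-|\alpha|}|\partial^\alpha f(\zeta)|\leq C\eta^{|\alpha|}|f(\zeta)|,
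 \qquad|\alpha|\leq2L+1,
\]
with $C$ independent of $\delta$ and $T$. Since
$\partial_\kappa=(T\delta)^{-1}\partial_{\zeta_0}$ and
$T^{-1}\nabla_p=(T\delta)^{-1}\nabla_{\zeta'}$, this means that at
$(\kappa,p+\delta\zeta')$
\[
 F^{-1}\,\partial_\kappa^j(T^{-1}\partial_p)^\beta F=(-d)^j(-e)^\beta+O(\eta),
 \qquad j+|\beta|\leq2L+1 .
\]
We insert this into \eqref{eq:X}, writing
$X=p-(T/\kappa)\partial_\kappa T^{-1}\nabla_p$. Derivatives falling on the
coefficients contribute $O(T^{-1})$. Hence
\[
 F_\phi/F=\phi(p-de)+O(\eta+\delta+T^{-1}),\qquad T^{-1}\nabla_pF_\phi/F=O(1).
\]
Here $p-de=y(p)$. Now let $\delta\to0$, and $T\to\infty$ sufficiently fast.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rad}]
The map $\phi\mapsto\Gamma(z)(q\phi)|_{B'}$ is entire in $z$. By
Lemmas~\ref{lem:an} and~\ref{lem:nonrad} the set in question is discrete or equal to
$\C$. In the second case choose normalized $\phi_j\in\mathcal P_L$ with $q\phi_j$
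non-radiating at $\kappa_j^2$. We may assume that $\phi_j\to\phi\neq0$. By analyticity
$F_{\phi_j}(\kappa_j,\cdot)$ vanishes in $O$ and at the points $p_j$. As
$\mathcal P_L$ is finite-dimensional, Lemma~\ref{lem:ratio} gives $\phi(y(p))=0$ for
all $p\in\Sigma$. This contradicts Lemma~\ref{lem:good}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:thr}}\label{sec:born}
By Lemma~\ref{lem:an} the problem \eqref{eq:thr} is solvable either for a discrete set
of $g$ or for all $g$. Assume the latter and write $n':=n_{N+1}$. The integers
$n_1,\dots,n_N$ form an interval adjacent to $n'$, and $N\geq m$. So one of them, say
$n$, satisfies $l:=n-n'=\pm m$. Put
\begin{equation}\label{eq:z}
 z:=(n+k)^2-(n'+k)^2=l^2+2l(n'+k).
\end{equation}
For $g\neq0$, channel $n$ of \eqref{eq:thr} says that $\Gamma(z)(Vu)_n=0$ in $B'$. We
normalize $u$ and let $g\to0$. Since $u=\phi e^{in'x}+O(g)$, a subsequence converges to
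$\phi_0e^{in'x}$ with $0\neq\phi_0\in\mathcal P_L$. Hence $V_l\phi_0$ is non-radiating
at $z$.

As $V$ is real, both $V_m$ and $V_{-m}$ are non-zero. Proposition~\ref{prop:rad} and
\eqref{eq:z} therefore confine $k$ to a countable set depending on $l$, $n'$ and $L$.
The union of these sets is $\mathcal K$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Continuation in the coupling constant}\label{sec:cont}

\subsection{The logarithm as an independent variable}
Fix $k\in Q'\setminus\mathcal K$ and $N\geq m$, and write $n:=n_{N+1}$. Let $D\subset\C$
be a small disc around $0$. We regard $J(z)$ as an operator in $\h$ which acts in
channel $n$ and is zero in the others. Let $\mathcal Z$ be the set of
$(g,z,t)\in\C\times D\times\C$ for which
\begin{equation}\label{eq:free}
 u+g\big(G_{N+1}(\tau_{N+1}-z)+tJ(z)\big)Vu=0,\qquad u\in\h_N,
\end{equation}
has a non-zero solution. This set is analytic and does not meet $\{g=0\}$. By
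\eqref{eq:K0}, for $z\notin(-\infty,0]$ and $t=-(\log z)/4\pi$ the equation
\eqref{eq:free} is \eqref{eq:ev} with $\lambda=\tau_{N+1}-z$.

\begin{lemma}\label{lem:trans}
Let $(g_j,z_j,t_j)\in\mathcal Z$ with $g_j\to g_*$, $0<z_j\to0$ and
$t_j=-(\log z_j)/4\pi$. Then infinitely many of these points lie on one
two-dimensional irreducible component of $\mathcal Z$.
\end{lemma}

\begin{proof}
We use the variables $s:=1/t$ and $r:=zt$, so that $z=sr$. Similar variables occur in
the threshold expansions of \cite{KS}. Write $J(z)=J(0)+zJ_1(z)$, where $J(0)$ has
finite rank. For $s\neq0$ the equation \eqref{eq:free} is equivalent to the system
\[
 u+g\big(G_{N+1}(\tau_{N+1}-sr)+rJ_1(sr)\big)Vu+gv=0,\qquad sv=J(0)Vu,
\]
for $u\in\h_N$ and $v\in\mathcal R(J(0))$. This system is holomorphic in $(g,s,r)$ in a
full neighbourhood of $(g_*,0,0)$. By Lemma~\ref{lem:an} it has a non-zero solution on
an analytic set, which contains the points $(g_j,s_j,r_j)\to(g_*,0,0)$. One of the
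finitely many local irreducible components, say $Y'$, contains infinitely many of them.

Suppose that $Y'$ is a curve. Then $s$ and $r$ are holomorphic functions of a local
parameter, which vanish at the origin but not identically. So $|sr|\geq|s|^C$ on $Y'$
near $(g_*,0,0)$, for some $C$. This is incompatible with $s_jr_j=e^{-4\pi/s_j}$.

Hence $\dim Y'\geq2$. The set $Y'\setminus\{s=0\}$ is irreducible, and the change of
variables maps it biholomorphically into an irreducible component of $\mathcal Z$. That
component is not three-dimensional, since $\mathcal Z$ does not meet $\{g=0\}$.
\end{proof}

\begin{lemma}\label{lem:cyl}
Every two-dimensional irreducible component $Y$ of $\mathcal Z$ has the form
$Y_0\times\C$ with an analytic curve $Y_0\subset\C\times D$.
\end{lemma}

\begin{proof}
If $\partial_t$ is tangent to $Y$ at every regular point, then $Y$ contains the line in
the $t$-direction through every regular point. By closedness this holds for all its
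points, and we are done. Otherwise $Y$ contains the graph of a holomorphic function
$t(g,z)$ over a bidisc $U\times U'$. We show that this is impossible.

Fix $g\in U$. The slice $\{(z,t):(g,z,t)\in Y\}$ contains an irreducible analytic curve
$Y_g\subset D\times\C$ which contains a graph over $U'$. Choose $t_0$ with
$(0,t_0)\notin Y_g$ and put
\[
 \rho(z):=\inf\{|t-t_0|:\ (z,t)\in Y_g\}.
\]
The set $D':=\{z\in D:(z,t_0)\notin Y_g\}$ contains $0$ and has discrete complement in
$D$. The complement of $Y_g$ in $D\times\C$ is pseudoconvex, so by Hartogs' theorem
$-\log\rho$ is subharmonic in $D'$, see \cite[Sec.~2.6]{H2}. It is not identically
$-\infty$, being finite on $U'\cap D'$. Its maximum over a small circle $|z|=\epsilon$
is thus a finite convex function of $\log\epsilon$, and so is bounded below by an affine
function of $\log\epsilon$. Consequently there are an integer $\nu\geq0$ and points
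\[
 (z_j,t_j)\in Y_g,\qquad 0\neq z_j\to0,\qquad |t_j|\leq|z_j|^{-\nu}.
\]

Let $u_j$ be corresponding normalized solutions of \eqref{eq:free}. Then
\begin{equation}\label{eq:psi}
 u_j+gG_{N+1}(\tau_{N+1}-z_j)Vu_j=-gt_jJ(z_j)Vu_j=:\psi_j(y)e^{inx}.
\end{equation}
The left side is bounded. By the series in \eqref{eq:K0}, $\psi_j$ differs from a
polynomial of degree at most $2\nu$ by $O(|t_j||z_j|^{\nu+1})=o(1)$. So a subsequence of
$\psi_j$ converges to such a polynomial $\phi$. It is harmonic, because
$(-\Delta_y+z_j)\psi_j=0$. By \eqref{eq:psi} and compactness a subsequence of $u_j$
converges as well, and the limit solves \eqref{eq:thr} with $L=2\nu$.

Thus for every $g\in U$ the threshold problem is solvable for some $L$. Since $U$ is
uncountable, this contradicts Proposition~\ref{prop:thr}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:k}}\label{sec:proofk}
Let $k\in Q'\setminus\mathcal K$. For $N\geq m$ let $\mathcal C_N$ be the set of
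$(g,\lambda)\in\C\times(\C\setminus[\tau_{N+1},\infty))$ for which \eqref{eq:ev} is
solvable. It is analytic and does not meet $\{g=0\}$. By Lemmas~\ref{lem:an}(2)
and~\ref{lem:char}, through each non-isolated real point it contains the graph of an
analytic function $\lambda(g)$, which for real $g$ is real and satisfies
$|\lambda'|\leq\|V\|_\infty$.

Suppose that $(g,k)\in\mathcal E$ for uncountably many $g$. By Lemma~\ref{lem:char}(3)
and Proposition~\ref{prop:thr}, eigenvalues at thresholds account for only countably many
of them. Hence some $\mathcal C_N$, $N\geq m$, has a non-isolated real point
$(g_0,\lambda_0)$. Changing the sign of $V$ if necessary, we assume $g_0>0$. Let
$\mathcal A_N$ be the set of non-isolated points of $\mathcal C_N$ in the triangle
\begin{equation}\label{eq:tri}
 \mathcal T:=\{(g,\lambda)\in\R^2:\ 0\leq g\leq g_0,\
 |\lambda-\lambda_0|\leq\|V\|_\infty(g_0-g)\}.
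\end{equation}

\emph{Step 1: the eigenvalue reaches a threshold.} A graph through a point of
$\mathcal A_N$ stays in $\mathcal A_N$ when $g$ is slightly decreased. So if
$\mathcal A_N\neq\emptyset$, the infimum $g_*$ of $g$ over $\mathcal A_N$ is not attained.
Since $\mathcal A_N$ is closed in $\mathcal T\cap\{\lambda<\tau_{N+1}\}$, a minimizing
sequence satisfies
\[
 (g_j,\lambda_j)\to(g_*,\tau_{N+1})\in\mathcal T .
\]
As $\mathcal T$ is bounded, this can happen only for finitely many $N$. From now on $N$
is the largest index with $\mathcal A_N\neq\emptyset$.

\emph{Step 2: it continues analytically through the threshold.} We apply
Lemmas~\ref{lem:trans} and~\ref{lem:cyl} with $z_j:=\tau_{N+1}-\lambda_j$. They give an
irreducible germ of a curve at $(g_*,0)$, with $z\not\equiv0$, on which \eqref{eq:free}
has a non-zero solution \emph{for every} $t\in\C$. In particular $g_*>0$. If $g$ is real
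and $z\notin(-\infty,0]$ at a point of the germ, then the choice $t=-(\log z)/4\pi$ and
Lemma~\ref{lem:char}(1) show that $z$ is real. By Lemma~\ref{lem:an}(2) the germ is a
graph $z=z(g)$. On some interval $(g_*-\epsilon,g_*)\subset(0,g_0)$ the function $z(g)$ is
real and has no zeros. Put $\lambda(g):=\tau_{N+1}-z(g)$.

\emph{Step 3: contradiction.} If $z(g)>0$ on this interval, then
$(g,\lambda(g))\in\mathcal C_N$. By Lemma~\ref{lem:char}(4) these points lie in
$\mathcal A_N$, contrary to the definition of $g_*$.

If $z(g)<0$, let $u\neq0$ solve \eqref{eq:free} with $t=i$. We take the scalar product
with $Vu$. Since $G_{N+1}(\lambda(g))$ and $J(z)$ are self-adjoint, the imaginary part
gives $(J(z)Vu,Vu)=0$. By Lemma~\ref{lem:nonrad} the function $(Vu)_{n_{N+1}}$ is
non-radiating at $z$. Hence $J(z)Vu=0$ and $u\in\h_{N+1}$, that is,
$(g,\lambda(g))\in\mathcal C_{N+1}$. By Lemma~\ref{lem:char}(4) these points lie in
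$\mathcal A_{N+1}$, contrary to the choice of $N$. \qed

\subsection{Proof of Proposition~\ref{prop:an}}
Let $k_0\in Q'$ and let $\lambda_0\in(\tau_N,\tau_{N+1})$, $N\geq m$, be an eigenvalue of
$H_{g_0}(k_0)$. The complex $(g,k,\lambda)$ near $(g_0,k_0,\lambda_0)$ for which
\eqref{eq:ev} is solvable form an analytic set. Its intersection with the line
$(g,k)=(g_0,k_0)$ is real by Lemma~\ref{lem:char}(1), hence discrete. On a suitable small
polydisc the projection of the set to the $(g,k)$-plane is therefore proper, and by
Remmert's theorem the image is analytic. The real points of the image belong to
$\mathcal E$, which has no interior by Proposition~\ref{prop:k}. So near $(g_0,k_0)$ the
image lies in the zero set of a holomorphic function $h\not\equiv0$. Countably many such
neighbourhoods cover all triples $(g_0,k_0,\lambda_0)$.

For eigenvalues at $\tau_{N+1}$, $N\geq m$, we use the set of $(g,k)$ for which
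\eqref{eq:thr} is solvable with $L=0$. It is locally analytic, and its real part has no
interior by Proposition~\ref{prop:thr}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The second model: a dielectric waveguide}\label{sec:maxwell}

\subsection{Main result for the second model}
Let $V$ and $m$ be as in \eqref{eq:V}, \eqref{eq:m}. We consider a non-magnetic medium
with permittivity $\varepsilon=1+gV$, where $g$ lies in the open interval
\[
 \mathcal I:=\{g\in\R:\ \operatorname{ess\,inf}(1+gV)>0\}.
\]
For a step-index waveguide $V$ is the indicator function of a periodic measurable set,
such as a corrugated fibre, a helix or a chain of particles, and $1+g$ is the
permittivity of the material. In this section $\curl$, $\dv$ and $\Delta$ are formed with
$\nabla=(\partial_x+ik,\nabla_y)$. The fiber Maxwell operator
\[
 M_g(k):=\varepsilon^{-1}\curl\curl
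\]
is self-adjoint on its maximal domain in $L_2(\Pi;\C^3)$ with weight $\varepsilon$. Its
positive eigenvalues are the squared frequencies $\omega^2$ of guided modes.

\begin{theorem}\label{thm:maxwell}
For all $g\in\mathcal I$ outside a countable set, $M_g(k)$ has an eigenvalue above
$\tau_m(k)$ for at most countably many $k\in Q$. In particular, guided modes with
$\omega>m/2$ then exist only for countably many pairs $(k,\omega)$. If $m=1$, the same
holds for all guided modes above the light line $\omega=|k|$.
\end{theorem}

We prove Propositions~\ref{prop:k} and~\ref{prop:an} for $M_g(k)$, $g\in\mathcal I$. The
theorem then follows as before. We keep the notation and go through the places where the
argument changes.

\subsection{Characterization of eigenvalues}
We restrict $\lambda$ to the half-plane $\re\lambda>0$ and put
$\mathsf L:=-(\lambda+\nabla\dv)$. Then
\[
 (\curl\curl-\lambda)\mathsf L=\mathsf L(\curl\curl-\lambda)=-\lambda(-\Delta-\lambda).
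\]
So in channel $n$, with $z=(n+k)^2-\lambda$, the kernel
$-\lambda^{-1}\mathsf L(\gamma+t\iota)$ is a two-sided fundamental solution of
$\curl\curl-\lambda$. We let $\h$ consist of $\C^3$-valued functions and replace $K$,
$\Gamma$, $J$ by $\mathsf LK$, $\mathsf L\Gamma$, $\mathsf LJ$. The eigenvalue equation
$(\curl\curl-\lambda)u=g\lambda Vu$ then leads to \eqref{eq:ev} again. The new operators
are bounded, holomorphic, and self-adjoint for real parameters. The coefficient of $z^j$
in $\mathsf LJ(z)$ has a polynomial kernel of degree at most $2j$.

The operator $G_N(\lambda)$ is no longer compact. Let $P$ be the compression to $\h$ of
$-\nabla\dv(1-\Delta)^{-1}$, taken at $k=0$. Then $0\leq P\leq I$. In each channel
$G_N(\lambda)-P$ gains one derivative, and comparison of the symbols shows that its norm in
channel $n$ is $O(1/|n|)$. Hence $G_N(\lambda)-P$ is compact. The non-zero spectrum of $PV$
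is that of $P^{1/2}VP^{1/2}$, and lies between the essential bounds of $V$. Therefore
$I+gPV$ is invertible for $g$ in the connected open set
\[
 \Omega:=\mathcal I\cup(\C\setminus\R).
\]
We let $g$ range over $\Omega$ instead of $\C$. Then $I+gG_N(\lambda)V$ is the sum of an
invertible and a compact operator. So Lemma~\ref{lem:an}(1) applies, and the bounded
sequences of solutions considered above again have convergent subsequences. Compactness was
used for nothing else.

A field $f$ in channel $n$ is now called non-radiating if $f=(\curl\curl-\lambda)v$ with
compactly supported $v$. The first two assertions of Lemma~\ref{lem:nonrad} have the same
proof. For the third, let $z<0$ and $\xi:=(n+k,\eta)$ with $|\eta|^2=-z$, so that
$|\xi|^2=\lambda$. Then $-(\mathsf LJ(z)f,f)$ is a positive multiple of the mean of
$\lambda|\hat f|^2-|\xi\cdot\hat f|^2\geq0$ over this circle. If it is zero, then
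$\hat f$ is parallel to $\xi$ there, so the Fourier transform of $\mathsf Lf$ vanishes on
the circle. As before, $\gamma*\mathsf Lf$ has compact support, and $f$ is non-radiating.

Solutions of $(\curl\curl-\lambda)\psi=0$ satisfy $\dv\psi=0$ and
$(-\Delta-\lambda)\psi=0$. Thus Rellich's theorem applies to their components. Moreover,
the polynomial fields which arise in Lemmas~\ref{lem:char}(3) and~\ref{lem:cyl} have the
form
\begin{equation}\label{eq:vec}
 \phi=(ia^{-1}\dv_y\phi',\,\phi'),\qquad
 \phi'\in\mathcal P_L\times\mathcal P_L,\quad a:=n_{N+1}+k\neq0 .
\end{equation}
We use these fields in \eqref{eq:thr}. Then parts (1)--(3) of Lemma~\ref{lem:char} hold
with the same proofs. In part (4) we obtain $\lambda'=-\lambda(Vu,u)/(\varepsilon u,u)$.
Accordingly we replace \eqref{eq:tri} by
\[
 \mathcal T:=\{0\leq g\leq g_0,\ |\log(\lambda/\lambda_0)|\leq C(g_0-g)\},\qquad
 C:=\sup_{0\leq g\leq g_0}\|V/(1+gV)\|_\infty .
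\]
This is a compact subset of $\mathcal I\times(0,\infty)$. With these changes
Sec.~\ref{sec:cont} applies as it stands, once we have the analogue of
Proposition~\ref{prop:thr}.

\subsection{The threshold problem}
Suppose that \eqref{eq:thr} is solvable for all $g\in\Omega$. As in
Subsection~\ref{sec:born}, the limit $g\to0$ yields $l=\pm m$ and a field $\phi\neq0$ of
the form \eqref{eq:vec} such that
\begin{equation}\label{eq:vecborn}
 (a^2+\nabla\dv)\,\gamma(z,\cdot)*(V_l\phi)=0\quad\text{in }B',
\end{equation}
where $\nabla=(i(a+l),\nabla_y)$ and $z=l^2+2la$. This is a linear condition on $\phi'$
which is holomorphic in $a\in\C\setminus\{0\}$. We claim that it has a non-zero solution
only for a discrete set of $a$. Since $a=n_{N+1}+k$, this confines $k$ to a countable set,
as required.

If the claim fails, then by Lemma~\ref{lem:an} there is a solution for every $a\neq0$. We
use Lemma~\ref{lem:ratio} with $q=V_l$, take $a=(\kappa_j^2-l^2)/2l$, and let $\phi_j'$ be
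normalized solutions. By \eqref{eq:vecborn} and analyticity, the field
$F_{\phi_j}(\kappa_j,\cdot)$ has the form $(i(a+l)\chi,\nabla_p\chi)$ in $O$, with a scalar
function $\chi$. Eliminating $\chi$ gives
\[
 F_{\phi_j'}=\frac1{a(a+l)}\nabla_pF_{\dv_y\phi_j'} .
\]
We evaluate this at $p_j$ and divide by $F(\kappa_j,p_j)$. The right side is then
$O(|\kappa_j|^{-3})$. Hence any limit point of $\phi_j'$ vanishes at all $y(p)$,
$p\in\Sigma$, contrary to Lemma~\ref{lem:good}. This proves the claim, and with it
Theorem~\ref{thm:maxwell}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
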